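\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Spr}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
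\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[The exact Kac--Weisfeiler power in each block]{The exact Kac--Weisfeiler power in each block of a semisimple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be the Lie algebra of a semisimple, simply connected group over a field whose characteristic $p$ exceeds the Coxeter number. We compute the greatest common divisor of the dimensions of the simple modules in every block of every reduced enveloping algebra of $\g$. For a nilpotent $p$-character $e$ it equals $p^{\dim \B-\dim \PP_e}$, where $\B$ is the flag variety and $\PP_e$ is the parabolic Springer fiber attached to the block. This strengthens the Kac--Weisfeiler divisibility theorem for singular blocks, and shows that the resulting bound is attained in every block, in analogy with Brauer's theorem on characters of height zero. In type $A$ we give a combinatorial formula for the exponent, valid for all Jordan types. When $e$ is even and $p\gg0$, we also prove that in almost every block all simple modules attain the Kac--Weisfeiler power. The proofs combine Bezrukavnikov--Mirkovi\'c--Rumynin localization with parity properties of the Springer sheaf modulo $p$.
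\end{abstract}
\maketitle

\section{Introduction}

The dimensions of the simple modules over a semisimple Lie algebra $\g$ in characteristic $p$ are governed by the geometry of Springer fibers. For $p\gg0$, Bezrukavnikov and Mirkovi\'c \cite{bm} identified the classes of these modules with Lusztig's canonical basis, and Bezrukavnikov and Losev \cite{bl2} obtained dimension formulae in terms of affine Kazhdan--Lusztig polynomials. Closed expressions are rare. An infinite family of them was found by Dobrovolska, Nandakumar and Yang \cite{dny}: for a nilpotent $p$-character with two Jordan blocks in type $A$, each dimension is a power of $p$ times a product over the arcs of an annular matching. For smaller primes the Kazhdan--Lusztig description can fail, even far above the Coxeter number \cite{wi}.

One general statement about dimensions holds without a largeness assumption. By Premet's proof \cite{pr} of the Kac--Weisfeiler conjecture \cite{kw}, a module with $p$-character $e$ has dimension divisible by $p^{\frac12\dim G\cdot e}$. Premet and Topley \cite{pt} showed that some module has exactly this dimension. Hence the Kac--Weisfeiler power is the greatest common divisor of all dimensions, and it is attained in at least one block.

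It need not be attained in the other blocks. For $e=0$, Weyl's formula shows that every singular positive root contributes a further factor of $p$; a $q$-analogue of this observation underlies the work of Nakano, Parshall and Vella \cite{npv} on support varieties. In the formula of \cite{dny}, further factors of $p$ appear when the central character is sufficiently singular. For finite groups, the corresponding question is answered by a theorem of Brauer: the largest power of $p$ dividing all character degrees in a block is the $p$-part of the index of its defect group. In this paper we answer the question for Lie algebras, in all types and for all $p$-characters, assuming only that $p$ exceeds the Coxeter number. The role of the defect is played by the dimension of a parabolic Springer fiber.

The divisibility half of the result follows the method by which Bezrukavnikov, Mirkovi\'c and Rumynin reproved Premet's theorem in \cite[\S6.2]{bmr}; parabolic Springer fibers entered the subject through their singular localization theorem \cite{bmr2}. The main work is to show that no higher power divides all dimensions. This amounts to the non-vanishing modulo $p$ of certain intersection numbers on the Springer fiber, at every central character. Positivity of intersection numbers does not suffice, even for $p\gg0$, because the weights involved grow with $p$. We deduce the non-vanishing from a property of the ideal generated by a Springer representation, which we prove with the parity arguments of Juteau, Mautner and Williamson \cite{jmw}. The proof is uniform and uses neither Lusztig's conjectures nor \cite{pt}.

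\subsection{Overview of results}
Let $G$ be a semisimple, simply connected group of rank $r$ over an algebraically closed field $\kk$ of characteristic $p>h$, where $h$ is the largest Coxeter number of a simple factor. Let $\g$ be its Lie algebra, $W$ its Weyl group, $\Lambda$ its weight lattice and $\rho$ the half-sum of the positive roots. Let $\B$ be the flag variety. Fix a nilpotent $e\in\g^*\simeq\g$ with Springer fiber $\B_e$, and put
\[ N=\dim\B,\qquad d=\dim\B_e. \]
The Kac--Weisfeiler power is then $p^{N-d}$. For $\lambda\in\Lambda$, let $\Mod_{e,\lambda}$ be the category of finite dimensional $\g$-modules with $p$-character $e$ and generalized Harish-Chandra character $\lambda$. These categories are the blocks of the reduced enveloping algebra $U_e(\g)$, see \cite{bg}.

\begin{definition}\label{defect}
Let $W_\lambda\subset W$ be the stabilizer of $\lambda+\rho$ in $\Lambda/p\Lambda$. By Lemma \ref{lift}, it is conjugate to the Weyl group of a standard parabolic subgroup $P$. Let $\PP_e$ be the image of $\B_e$ in $\PP=G/P$. The \emph{defect} of the block $\Mod_{e,\lambda}$ is
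\[ \delta(e,\lambda)=\dim\PP_e. \]
\end{definition}

\begin{definition}\label{bdef}
Let $E$ be the Springer representation of $W$ attached to $e$ and the trivial local system, normalized so that $e=0$ gives the sign character. For a subgroup $W'\subset W$, let $b(e,W')$ be the least $j$ such that $E$ and $\Sym^j(\Lambda\otimes\Q)$ have a common constituent as representations of $W'$.
\end{definition}

\begin{theorem}[Main Theorem]\label{main}
For every $p>h$, every nilpotent $e$ and every $\lambda\in\Lambda$,
\[ \gcd\{\dim L \mid L\in\Mod_{e,\lambda}\text{ simple}\}\;=\;p^{\,N-\delta(e,\lambda)}\;=\;p^{\,N-d}\cdot p^{\,b(e,W_\lambda)}. \]
\end{theorem}

In particular the defect does not depend on the choice of $P$. Following Brauer, say that a simple module in $\Mod_{e,\lambda}$ has \emph{height zero} if its dimension is not divisible by $p^{N-\delta(e,\lambda)+1}$. The theorem says that every block has a simple module of height zero. For instance, every regular block contains a simple module whose dimension is exactly divisible by the Kac--Weisfeiler power. Arbitrary $p$-characters are treated in Section \ref{arbitrary}.

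In type $A$ the exponent can be found by distributing residues among the columns of a Young diagram.

\begin{corollary}\label{typeA}
Let $\g=\mathfrak{sl}_l$ with $p>l$. Let $\tau$ be the Jordan type of $e$, with column lengths $\tau'_1,\tau'_2,\dots$, and let $\sigma_1\geq\sigma_2\geq\cdots$ be the multiplicities of the residues modulo $p$ among the coordinates of $\lambda+\rho$. The greatest common divisor in Theorem \ref{main} is $p^v$, where
\[ v=\binom l2-\sum_j\binom{\tau'_j}{2}+\min\sum_{i,j}\binom{a_{ij}}{2}. \]
The minimum is over matrices $(a_{ij})$ of non-negative integers with row sums $\sigma_i$ and column sums $\tau'_j$.
\end{corollary}

\begin{example}
For $\mathfrak{sl}_6$ with $\tau=(2,2,2)$ and $\sigma=(3,3)$, the Kac--Weisfeiler power is $p^9$ and the greatest common divisor is $p^{11}$. For a minimal nilpotent in type $E_8$ and $W_\lambda$ of type $E_7$, the two numbers are $p^{29}$ and $p^{75}$ (see Section \ref{examples}).
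\end{example}

Our second result concerns all simple modules in a block. Recall that $e$ is \emph{even} if its Dynkin grading has only even degrees. Every distinguished nilpotent is even.

\begin{theorem}\label{even}
There is a constant $C$, depending only on the root system, with the following property. Suppose that $e$ is even and $p>C$. Then in all but at most $Cp^{r-1}$ blocks of $U_e(\g)$, every simple module has dimension divisible by $p^{N-d}$ and not by $p^{N-d+1}$.
\end{theorem}

There are at least $p^r/|W|$ blocks, so the exceptions form a proportion $O(1/p)$. Neither theorem holds without a hypothesis of the kind stated. For $p<h$ the trivial module lies in a singular block, so the formula of Theorem \ref{main} fails. Theorem \ref{even} fails for the minimal nilpotent in type $B_2$ (Example \ref{B2}).

\subsection{Contents}
Section \ref{prelim} recalls the results we need on localization and on the Springer sheaf, and reduces the problem for singular blocks to translates of modules in the principal block.

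In Section \ref{volumes} we study the volume polynomials of the components of $\B_e$, over $\Q$ and over $\Fp$. Proposition \ref{order} computes their order of vanishing at every point.

In Section \ref{divisibility} we prove the Main Theorem and work out special cases, including the two-row case.

Section \ref{evensection} contains the proof of Theorem \ref{even}.

\section{Preliminaries}\label{prelim}

\subsection{Modular representation theory}
Let $Q\subset\Lambda$ be the root lattice and $W_p=W\ltimes pQ$ the affine Weyl group, acting by the dot action. Since $p>h$, the prime $p$ divides neither $|W|$ nor $|\Lambda/Q|$. The category $\Mod_{e,\lambda}$ depends only on the orbit of $\lambda$ under $W\ltimes p\Lambda$. We may therefore take $\lambda$ in the closure of the fundamental alcove; the weight $0$ lies in its interior. Each $\Mod_{e,\lambda}$ contains a baby Verma module, which has dimension $p^N$.

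\begin{lemma}\label{lift}
There is a weight $\xi\in\lambda+\rho+p\Lambda$ whose stabilizer in $W$ is $W_\lambda$. In particular $W_\lambda$ is conjugate to a standard parabolic subgroup.
\end{lemma}
\begin{proof}
Choose an integer $c$ with $c|W_\lambda|\equiv1\pmod p$, and put $\xi=c\sum_{w\in W_\lambda}w(\lambda+\rho)$. Then $\xi\equiv\lambda+\rho$ modulo $p\Lambda$ and $W_\lambda$ fixes $\xi$. Conversely, an element fixing $\xi$ fixes its residue, so it lies in $W_\lambda$.
\end{proof}

For $\lambda,\mu$ in the closed fundamental alcove, the translation functor $T_{\lambda\to\mu}:\Mod_{e,\lambda}\to\Mod_{e,\mu}$ sends $M$ to $\pr_\mu(V_{\mu-\lambda}\otimes M)$. Here $V_\nu$ is the induced $G$-module with extremal weight $\nu$, and $\pr_\mu$ is the projection onto the generalized Harish-Chandra character $\mu$. This functor is exact, and it is an equivalence when both weights are regular. The next lemma is a weak form of standard properties of translation.

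\begin{lemma}\label{translation}
Let $\lambda$ lie in the closed fundamental alcove, and let $c$ be the order of its stabilizer in $W_p$. Then $p\nmid c$, and for all $L\in\Mod_{e,\lambda}$,
\[ \dim T_{0\to\lambda}T_{\lambda\to0}L=c\dim L. \]
\end{lemma}
\begin{proof}
The stabilizer embeds in $W$, so $p\nmid c$.

First let $L$ be a $G$-module whose composition factors have highest weights in $W_p\cdot\lambda$. As $p\nmid|\Lambda/Q|$, two weights in the same coset of $Q$ have the same Harish-Chandra character exactly when they are $W_p$-conjugate. So on $L$ our functors agree with the translation functors for $G$, and the equality follows from their effect on Weyl characters \cite[Ch.~II.7]{ja}. Now let $L(\mu)$ be a restricted simple module in $\Mod_{0,\lambda}$. Choose a dominant $\nu$ with $\mu+p\nu\in W_p\cdot\lambda$. By Steinberg's tensor product theorem, the restriction of $L(\mu+p\nu)$ to $\g$ is a sum of copies of $L(\mu)$. By exactness, this proves the lemma for $e=0$.

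For general $e$, choose a cocharacter $\phi$ with $\phi(t)e=t^2e$. Twisting $L\otimes\kk((t))$ by $\phi(t)$ gives a module with $p$-character $t^2e$. The reduced enveloping algebra with this $p$-character is finite over $\kk[[t]]$, so it preserves some $\kk[[t]]$-lattice $\widetilde L$. The quotient $L_0=\widetilde L/t\widetilde L$ lies in $\Mod_{0,\lambda}$ and has the same dimension as $L$. Twisting fixes the Harish-Chandra center and commutes with tensoring by a $G$-module $V$. Hence $V\otimes\widetilde L$ is killed by an ideal of finite codimension in that center, and $\pr_\mu$ is given on it by a central element. It follows that translation functors take such lattices to such lattices and commute with reduction modulo $t$. Both sides of the equality are therefore unchanged when $L$ is replaced by $L_0$.
\end{proof}

\subsection{Localization and Hilbert polynomials}
Write $K(Y)$ for the Grothendieck group of coherent sheaves on $Y$. For a closed subvariety $Y\subset\B$ and $\FF\in K(Y)$, consider the polynomial
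\[ q_\FF(\nu)=\chi(Y,\FF\otimes\OO(\nu)),\qquad \nu\in\Lambda. \]
Its coefficients, in the coordinates given by a basis of $\Lambda$, lie in the local ring $\Z_{(p)}$. Indeed, $K(\B)$ is spanned by line bundles, and the denominator in Weyl's formula is a product of positive integers less than $h$. The same definition and the same remark apply to the complex flag variety.

Let $x$ be an element of the complex nilpotent orbit corresponding to $e$ under the Bala--Carter classification, and let $\B_x$ be its Springer fiber. We use two results of Bezrukavnikov, Mirkovi\'c and Rumynin, both valid for all $p>h$. Frobenius twists are suppressed from the notation.

\begin{proposition}[{\cite[\S\S5.4, 6.2, 7.1]{bmr}}]\label{BMR}
\leavevmode
\begin{enumerate}
\item There is an isomorphism $[M]\mapsto\FF_M$ from the Grothendieck group of $\Mod_{e,0}$ to $K(\B_e)$ such that, for all $\lambda$ in the closed fundamental alcove,
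\[ \dim T_{0\to\lambda}M=p^N q_{\FF_M}\Big(\frac{\lambda+\rho}{p}\Big). \]
\item Specialization gives a homomorphism $K(\B_x)\to K(\B_e)$ which becomes an isomorphism after tensoring with $\Q$.
\end{enumerate}
\end{proposition}

Euler characteristics are constant in flat families, so specialization preserves the polynomials $q_\FF$.

\subsection{The Springer sheaf}\label{springer}
In this subsection and in Sections \ref{generation} and \ref{volpol}, all groups and varieties are complex. The coefficient field $F$ is either $\Q$ or $\Fp$. Since $p\nmid|W|$ and all irreducible complex representations of $W$ are defined over $\Q$, the algebra $F[W]$ is split semisimple and all its finite dimensional modules are self-dual. Reduction modulo $p$ matches the irreducible representations over the two fields.

Let $\pi:T^*\B\to\mathcal N$ be the Springer resolution, and let $\Spr=R\pi_*F$ in the $G$-equivariant derived category. Put
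\[ S=\Sym(\Lambda\otimes F)=H^*_G(T^*\B,F)=H^*_G(\mathcal N,\Spr), \]
where $\nu\in\Lambda$ corresponds to $c_1(\OO(\nu))$. The homogeneous component $S_k$ lies in cohomological degree $2k$. We need the following facts.

\begin{proposition}\label{facts}
\leavevmode
\begin{enumerate}
\item $\Spr[2N]$ is a semisimple, self-dual perverse sheaf with endomorphism algebra $F[W]$. The induced action of $W$ on $S$ is the usual one.
\item The stalks and costalks of $\Spr$ vanish in odd degrees.
\item If $\mathcal K,\mathcal J$ are equivariant constructible complexes on a closed union of nilpotent orbits, $\mathcal K$ has stalks in even degrees and $\mathcal J$ has costalks in even degrees, then $\Hom^i_G(\mathcal K,\mathcal J)=0$ for odd $i$. The same holds on a single orbit.
\item $\Hom^*_G(\Spr,\Spr)=S\cdot F[W]$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1) see \cite{ju} and \cite{ahjr}. We use the action obtained by restriction from the Grothendieck resolution. Semisimplicity holds because $\Spr[2N]$ is the Fourier transform of the intersection complex attached to the regular representation of $W$. Part (2) follows from self-duality and the theorem of De Concini, Lusztig and Procesi \cite{dlp} that the integral homology of a Springer fiber is torsion free and even.

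Part (3) is the basic vanishing property of \cite[\S2.2]{jmw}. By induction over the orbits, it reduces to the vanishing of $H^{\mathrm{odd}}(BK,\varrho)$, where $K$ is a maximal compact subgroup of a nilpotent centralizer and $\varrho$ is a representation of $\pi_0(K)$ over $F$. Let $T_K\subset K$ be a maximal torus. The Euler characteristic of $K/T_K$ is $|\pi_0(K)|$ times the order of the Weyl group of $K^\circ$. The latter group is a subquotient of $W$. A prime dividing $|\pi_0(K)|$ is bad or divides $|\Lambda/Q|$, so it is at most $h$. Hence this Euler characteristic is invertible in $F$, and by transfer $H^*(BK,\varrho)$ embeds in $H^*(BT_K)\otimes\varrho$, which is even.

For (4), identify $\Hom^*_G(\Spr,\Spr)$ with the equivariant Borel--Moore homology of the Steinberg variety, as in \cite[\S8.6]{cg}. That variety is the union of the conormal bundles to the $G$-orbits in $\B\times\B$. Each has dimension $2N$, and its equivariant homology is a free $S$-module on its fundamental class. So $\Hom^*_G(\Spr,\Spr)$ is generated over $S$ by its part of degree zero, which is $F[W]$.
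\end{proof}

Let $O$ be the orbit of $x$, and let $A$ be the component group of its centralizer; $|A|$ is invertible in $F$. Let $\II$ be the intersection complex of $\overline O$, shifted so that $\II|_O=F_O$. By the support conditions, only the summands of $\Spr$ with support exactly $\overline O$ contribute to the stalk $H^{2d}(\B_x,F)$. Hence $\II[-2d]$ occurs in $\Spr$ with multiplicity space
\[ E_F=H^{2d}(\B_x,F)^A. \]
This is an irreducible $W$-module, whose dimension is the number of $A$-orbits on the components of $\B_x$, and $E_\Q=E$. The $E_F$-isotypic component of $S$ is
\begin{equation}\label{isotypic}
E_F\otimes H_G^{*-2d}(\overline O,\II).
\end{equation}
The complex $\II$ lives in non-negative degrees, and $\mathcal H^0\II$ is the underived direct image of $F_O$. So $H^0_G(\overline O,\II)$ is spanned by a canonical map $\eta:F_{\overline O}\to\II$, which is injective on $\mathcal H^0$. We conclude that $E_F$ occurs once in $S_d$ and in no lower degree, and that the restriction map
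\begin{equation}\label{restriction}
S_d\longrightarrow H^{2d}(\B_x,F)\quad\text{has image }E_F.
\end{equation}

\subsection{The $\g=\mathfrak{sl}_2$ example}
Let $e=0$. A regular block has two simple modules, of dimensions $a$ and $p-a$ with $0<a<p$. Their greatest common divisor is $1$, and $\PP_e=\mathbb P^1$. The singular block has only the Steinberg module, of dimension $p$, and $\PP_e$ is a point. For $e\neq0$ all simple modules have dimension $p$, and $\PP_e$ is always a point.

\section{Volume polynomials of Springer fibers}\label{volumes}

\subsection{Two generation lemmas}\label{generation}
In characteristic zero, the first lemma follows from Kato's work on the homology of Springer fibers \cite{ka}. In type $A$, the second reduces to the fact that a polynomial antisymmetric in the columns of a tableau is divisible by its Specht polynomial. We give proofs that work for all types and for both coefficient fields.

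\begin{lemma}\label{socle}
If $f\in S_k$ has non-zero restriction to $\B_x$, then so does $g\cdot w(f)$ for some $g\in S_{d-k}$ and $w\in W$.
\end{lemma}
\begin{proof}
By Proposition \ref{facts}(2) and (3), $\Spr|_O$ is the direct sum of its shifted cohomology sheaves. The restriction of $f$ gives a non-zero map $F_O\to\mathcal H^{2k}(\Spr|_O)$ of equivariant local systems. It splits because $F[A]$ is semisimple. So there is a morphism $u:\Spr|_O\to F_O[-2k]$ which sends $f$ to a non-zero class.

Let $i$ be the inclusion of $\overline O\setminus O$. The obstruction to extending $u$ to a morphism $\Spr\to\II[-2k]$ lies in $\Hom_G^{1-2k}(i^*\Spr,i^!\II)$, which vanishes by Proposition \ref{facts}(3). Compose an extension with the inclusion of a summand $\II[-2k]\to\Spr[2d-2k]$. We obtain an element $a\in\Hom_G^{2d-2k}(\Spr,\Spr)$ such that $a(f)$ has non-zero restriction to $\B_x$. By Proposition \ref{facts}(4), $a(f)$ is a sum of elements of the form $g\cdot w(f)$.
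\end{proof}

\begin{lemma}\label{ideal}
The ideal of $S$ generated by the copy of $E_F$ in $S_d$ contains the whole $E_F$-isotypic component of $S$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the cone of $\eta:F_{\overline O}\to\II$. The map $\eta$ is injective on $\mathcal H^0$ and $\II$ has even stalks, so $\mathcal K$ has even stalks. By Proposition \ref{facts}(3), the last term of the exact sequence
\[ \Hom_G^{2k}(\II,\II)\xrightarrow{\ \circ\,\eta\ }H_G^{2k}(\overline O,\II)\longrightarrow\Hom_G^{2k+1}(\mathcal K,\II) \]
vanishes. Thus the space \eqref{isotypic} is spanned by elements $v\otimes(a\circ\eta)$ with $v\in E_F$ and $a\in\Hom^*_G(\II,\II)$. Extend $\mathrm{id}\otimes a$ by zero on the other isotypic summands of $\Spr$. By Proposition \ref{facts}(4), this shows that $v\otimes(a\circ\eta)$ lies in $S\cdot F[W]\cdot(v\otimes\eta)$.
\end{proof}

\subsection{Orders of vanishing}\label{volpol}
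Let $R=\Sym((\Lambda\otimes F)^*)$ be the ring of polynomials on $\Lambda\otimes F$. An element $g\in S$ acts on $R$ as a differential operator $\partial_g$ with constant coefficients. Since $\Lambda\otimes F$ is self-dual, $R$ and $S$ are isomorphic as graded algebras with a $W$-action.

\begin{definition}
For $z\in H_{2k}(\B_x,\Q)$, put
\[ \vol_z(\nu)=\frac1{k!}\int_z c_1(\OO(\nu))^k. \]
If $Z$ is a component of $\B_x$, then $\vol_Z$ is the part of degree $d$ of $q_{\OO_Z}$, so it has coefficients in $\Z_{(p)}$. Let $V_F\subset R_d$ be the span of the images of these polynomials $\vol_Z$.
\end{definition}

For $g\in S_k$ we have $\partial_g\vol_z=\int_zg$.

\begin{lemma}\label{V}
The space $V_F$ is the unique copy of $E_F$ in $R_d$, and $E_{\Fp}$ is the reduction of $E_\Q$ modulo $p$.
\end{lemma}
\begin{proof}
Over $\Q$ the pairing between $S_d$ and $R_d$ is perfect, and $V_\Q$ is the annihilator of the kernel of \eqref{restriction}. So $V_\Q$ is $W$-stable and isomorphic to $E_\Q^*\simeq E_\Q$.

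Let $\overline V$ be the reduction modulo $p$ of the lattice of all polynomials in $V_\Q$ with coefficients in $\Z_{(p)}$. It is $W$-stable, contains $V_{\Fp}$, and has dimension $\dim E_\Q=\dim E_{\Fp}$. By \eqref{restriction} over $\Fp$, the pairing between $S_d$ and $V_{\Fp}$ has rank $\dim E_{\Fp}$. Hence $V_{\Fp}=\overline V$, and the pairing identifies this space with $E_{\Fp}^*\simeq E_{\Fp}$.
\end{proof}

Since $p\nmid|W|$, it follows that for either field $b(e,W')$ is the least $j$ with $\Hom_{W'}(E_F,R_j)\neq0$.

\begin{lemma}\label{derivatives}
For $\FF\in K(\B_x)$, the homogeneous part of degree $k$ of $q_\FF$ is a linear combination of derivatives of order $d-k$ of elements of $V_\Q$.
\end{lemma}
\begin{proof}
By the Riemann--Roch theorem \cite[Ch.~18]{fu}, this part equals $\vol_z$ for some $z\in H_{2k}(\B_x,\Q)$. Suppose that $f\in S_k$ annihilates all derivatives of order $d-k$ of elements of $V_\Q$. Since $V_\Q$ is $W$-stable, each $g\cdot w(f)$ with $g\in S_{d-k}$ annihilates $V_\Q$, and therefore restricts to zero on $\B_x$. By Lemma \ref{socle}, $f$ restricts to zero on $\B_x$, so $\partial_f\vol_z=0$. The lemma follows by duality.
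\end{proof}

The following proposition is the key step. It shows that the order of vanishing of $V_F$ at a point depends only on the stabilizer of the point.

\begin{proposition}\label{order}
Let $\xi\in\Lambda\otimes F$ have stabilizer $W'$ and maximal ideal $\m_\xi\subset R$. Put $b=b(e,W')$.
\begin{enumerate}
\item $V_F\subset\m_\xi^b$.
\item There are a component $Z$ of $\B_x$ and $\nu_1,\dots,\nu_b\in\Lambda$ such that $(\partial_{\nu_1}\cdots\partial_{\nu_b}\vol_Z)(\xi)\neq0$ in $F$.
\end{enumerate}
\end{proposition}
\begin{proof}
Translation by $\xi$ identifies $\m_\xi^j/\m_\xi^{j+1}$ with $R_j$ as a $W'$-module. If $V_F\subset\m_\xi^j$ and $j<b$, then the induced map $V_F\to R_j$ is zero by the definition of $b$. This proves (1) by induction on $j$.

By the Chinese remainder theorem, the $W$-equivariant ring homomorphism
\[ R\longrightarrow\bigoplus_{w\in W/W'}R/\m_{w\xi}^{b+1}=\Ind_{W'}^W\big(R/\m_\xi^{b+1}\big) \]
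is surjective. By Frobenius reciprocity the target contains $E_F$, so the kernel does not contain the $E_F$-isotypic component of $R$. By Lemmas \ref{ideal} and \ref{V}, the kernel does not contain $V_F$. As $V_F$ is $W$-stable, we get $V_F\not\subset\m_\xi^{b+1}$.

Let $V'\neq0$ be the image of $V_F$ in $\m_\xi^b/\m_\xi^{b+1}=R_b$. By linearity, (2) holds as soon as $\partial_gV'\neq0$ for some $g\in S_b$. For $F=\Q$ this is clear. For $F=\Fp$ it requires an argument, since $b$ may exceed $p$.

Suppose that $S_b$ annihilates $V'$. A monomial with all exponents less than $p$ pairs non-trivially with the dual monomial, and with no other monomial of the same degree. So $V'$ lies in the ideal generated by $\{y^p\mid y\in R_1\}$. These $p$-th powers form a $W$-module isomorphic to $R_1$. The constituents of $R_1$ occur in the coinvariant algebra $R/(R^W_+)$ only in degrees which are exponents of $W$, and the exponents are less than $h$. Hence all $y^p$ lie in the ideal $(R^W_+)$, and so does $V'$. But the part of degree $b$ of $(R^W_+)$ is a quotient of a sum of copies of the modules $R_j$ with $j<b$. It therefore has no $W'$-constituent in common with $E_F$. This is a contradiction, because $V'$ is a non-zero quotient of $E_F$ as a $W'$-module.
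\end{proof}

\begin{example}
A single volume polynomial can vanish at a regular point. For Jordan type $(2,1,1)$ in $\mathfrak{sl}_4$, consider the component consisting of flags whose two-dimensional member lies between the image and the kernel of $x$. Its volume polynomial is
\[ \tfrac12(y_1-y_2)(y_3-y_4)(y_1+y_2-y_3-y_4). \]
Proposition \ref{order} says that the polynomials of all the components never vanish simultaneously at such a point.
\end{example}

\section{Divisibility formulae}\label{divisibility}

We return to varieties over $\kk$.

\begin{proposition}\label{degree}
Suppose that $\xi\in\Lambda$ and its image in $\Lambda/p\Lambda$ have the same stabilizer $W'$. Put $b=b(e,W')$.
\begin{enumerate}
\item For every $\FF\in K(\B_e)$, the polynomial $q_\FF(t\xi)\in\Z_{(p)}[t]$ has degree at most $d-b$.
\item For some $\FF\in K(\B_e)$, its coefficient of $t^{d-b}$ is a unit in $\Z_{(p)}$.
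\end{enumerate}
For an arbitrary $\xi\in\Lambda$ with stabilizer $W'$, the maximum of the degrees of the polynomials $q_\FF(t\xi)$ is still $d-b$.
\end{proposition}
\begin{proof}
By Proposition \ref{BMR}(2), it suffices to prove all statements with $\B_x$ in place of $\B_e$.

By Lemma \ref{derivatives} and Proposition \ref{order}(1) over $\Q$, the part of degree $k$ of $q_\FF$ vanishes at $\xi$ whenever $d-k<b$. This proves (1), for any $\xi$ with stabilizer $W'$.

Choose $Z$ and $\nu_1,\dots,\nu_b$ by Proposition \ref{order}(2) over $\Fp$, and put
\[ \FF=[\OO_Z]\cdot\prod_{i=1}^b\big([\OO(\nu_i)]-1\big). \]
Then $q_\FF$ is an iterated finite difference of $q_{\OO_Z}$. Its part of degree $d-b$ is $\partial_{\nu_1}\cdots\partial_{\nu_b}\vol_Z$, whose value at $\xi$ is non-zero modulo $p$. This proves (2). The same construction with Proposition \ref{order}(2) over $\Q$ gives the last assertion.
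\end{proof}

The next formula is closely related to the work of Borho and MacPherson on partial resolutions \cite{bom}.

\begin{lemma}\label{dimP}
If $P$ is a standard parabolic subgroup with Weyl group $W_P$, then $\dim\PP_e=d-b(e,W_P)$.
\end{lemma}
\begin{proof}
Choose a dominant $\xi$ with stabilizer $W_P$, so that $\OO(\xi)$ is the pullback of an ample line bundle on $\PP$. By the projection formula, $q_\FF(t\xi)$ has degree at most $\dim\PP_e$ for all $\FF\in K(\B_e)$. Equality holds for $\FF=\OO_Y$, where $Y\subset\B_e$ is a subvariety mapping generically finitely onto a component of $\PP_e$ of maximal dimension. Now apply the last assertion of Proposition \ref{degree}.
\end{proof}

\subsection{Proof of the Main Theorem}
Take $\lambda$ in the closed fundamental alcove and put $b=b(e,W_\lambda)$. This number depends only on the conjugacy class of $W_\lambda$, so $\delta(e,\lambda)=d-b$ by Lemma \ref{dimP}. Write $\lambda+\rho=\xi+p\kappa$, with $\xi$ as in Lemma \ref{lift} and $\kappa\in\Lambda$. For $M$ in the Grothendieck group of $\Mod_{e,0}$, Proposition \ref{BMR}(1) gives
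\[ \dim T_{0\to\lambda}M=p^Nq_{\FF}(\xi/p),\qquad \FF=\FF_M\otimes\OO(\kappa). \]
As $M$ varies, $\FF$ runs through all of $K(\B_e)$. By Proposition \ref{degree}(1),
\begin{equation}\label{expansion}
\dim T_{0\to\lambda}M=\sum_{k=0}^{d-b}c_k\,p^{N-k},\qquad c_k\in\Z_{(p)},
\end{equation}
where $c_k$ is the coefficient of $t^k$ in $q_\FF(t\xi)$.

Let $D$ be the greatest common divisor in the theorem. It divides the dimension of every virtual module in the block. In particular it divides the dimension $p^N$ of a baby Verma module, so it is a power of $p$.

Given a simple $L\in\Mod_{e,\lambda}$, apply \eqref{expansion} to $M=T_{\lambda\to0}L$. By Lemma \ref{translation}, $p^{N-d+b}$ divides $\dim L$. Hence $p^{N-d+b}$ divides $D$.

By Proposition \ref{degree}(2), we can choose $M$ so that $c_{d-b}$ is a unit. Then the virtual module $T_{0\to\lambda}M$ has dimension not divisible by $p^{N-d+b+1}$. Therefore $D=p^{N-d+b}$. \qed

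\begin{corollary}
The block algebra of $U_e(\g)$ corresponding to $\lambda$ has the form $\Mat_s(B)$ for some algebra $B$ if and only if $s$ divides $p^{N-\delta(e,\lambda)}$.
\end{corollary}
\begin{proof}
An algebra has this form exactly when its regular module is a sum of $s$ isomorphic modules. The projective cover of a simple module $L$ occurs $\dim L$ times in the regular module.
\end{proof}

\subsection{Arbitrary $p$-characters}\label{arbitrary}
Let $\psi\in\g^*$ be arbitrary, and let $\mathfrak l$ be the Levi subalgebra centralizing its semisimple part. Let $N'$ be the number of positive roots of $\mathfrak l$. By the theorem of Kac--Weisfeiler and Friedlander--Parshall \cite{kw,fp},
\[ U_\psi(\g)\simeq\Mat_{p^{N-N'}}(U_\psi(\mathfrak l)). \]
Since $p>h$, we have $\mathfrak l=\mathfrak z\oplus\mathfrak l'$, where $\mathfrak z$ is a central torus and $\mathfrak l'$ satisfies the hypotheses of the Main Theorem. The algebra $U_\psi(\mathfrak z)$ is a product of copies of $\kk$, and $\psi|_{\mathfrak l'}$ is nilpotent. So each block of $U_\psi(\g)$ is a matrix algebra of size $p^{N-N'}$ over a block of $\mathfrak l'$ with nilpotent $p$-character. If the latter has defect $\delta$, then the greatest common divisor for the former is $p^{N-N'}p^{N'-\delta}=p^{N-\delta}$.

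\subsection{Type $A$}
\begin{proof}[Proof of Corollary \ref{typeA}]
Here $d=\sum_j\binom{\tau'_j}2$, and $E$ is the Specht module of shape $\tau$. By Lemma \ref{V}, $V_\Q$ is spanned by the Specht polynomials, that is, by the products of the Vandermonde determinants of the columns of a filling of $\tau$ by $1,\dots,l$. Take $\xi$ as in Lemma \ref{lift}; its coordinates have multiplicities $\sigma_1,\sigma_2,\dots$. Suppose that column $j$ of a filling contains $a_{ij}$ indices at which $\xi$ takes its $i$-th value. Then the corresponding polynomial vanishes at $\xi$ to order $\sum_{i,j}\binom{a_{ij}}2$. By Proposition \ref{order}, the least of these orders is $b(e,W_\lambda)$.
\end{proof}

By the Gale--Ryser theorem, the minimum is zero exactly when $\sigma\leq\tau$ in the dominance order. This describes the blocks in which the Kac--Weisfeiler power is attained.

\subsection{The two-row case}
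Let $l=m+2n$ and $\tau=(m+n,n)$. We must choose $n$ disjoint pairs of coordinates, with as few pairs of equal residues as possible. If $\sigma_1\leq m+n$, no such pair is needed. Otherwise only $m+2n-\sigma_1<n$ coordinates lie outside the largest residue class, and the minimum is $\sigma_1-m-n$. Thus the greatest common divisor is
\[ p^{\frac12(m+2n)(m+2n-1)-n+\max(0,\;\sigma_1-m-n)}. \]
The extra factors are visible in the formula of \cite{dny}. Place the coordinates of $\lambda+\rho$ on a circle of circumference $p$. That formula is then $p^{N-n}$ times the product of the lengths of the $n$ arcs of a matching. At least $\sigma_1-m-n$ arcs have both ends in the largest residue class, and each of those has length $0$ or $p$.

\subsection{Further examples}\label{examples}
Assume that $G$ is simple, and let $N_\lambda$ be the number of reflections in $W_\lambda$.

For $e=0$, the representation $E$ is the sign character, and we recover the classical answer $p^{N_\lambda}$.

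For subregular $e$, it is the reflection representation. The greatest common divisor is $p^{N-1}$, unless $W_\lambda=W$, in which case it is $p^N$.

For minimal $e$ in a simply laced type, $N-d=h-1$ and $E$ is the reflection representation tensored with the sign character. Let $h_\lambda$ be the largest Coxeter number of an irreducible factor of $W_\lambda$, with $h_\lambda=1$ if $W_\lambda$ is trivial. A constituent of $E|_{W_\lambda}$ is either the sign character, or its product with the reflection representation of a factor, of Coxeter number $h'$ say. These first occur in degrees $N_\lambda$ and $N_\lambda-h'+1$ respectively. So the greatest common divisor is
\[ p^{\,N_\lambda+h-h_\lambda}. \]

\begin{example}\label{B2}
For minimal $e$ in type $B_2$, Jantzen computed the four simple modules in a regular block (see \cite[\S5]{hu}). With $\lambda+\rho=(a,s)$, where $a,s>0$ and $2a+s<p$, their dimensions are $p^2$ times
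\[ \tfrac12s(p-2a-s),\qquad pa,\qquad \tfrac12(2p-s)(p-2a-s),\qquad \tfrac12s(p+2a+s). \]
Here $V_\Q$ is spanned by $s(2a+s)$. The greatest common divisor is $p^2$ in the open alcove and on the open wall $a=0$. It is $p^3$ on the open walls $s=0$ and $2a+s=p$. This agrees with the Main Theorem. The second module has positive height in every regular block, so Theorem \ref{even} does not extend to this nilpotent, which is not even.
\end{example}

\section{Heights of simple modules for even nilpotents}\label{evensection}

In this section $p\gg0$. Choose an $\mathfrak{sl}_2$-triple through the complex nilpotent $x$, with cocharacter $\phi$ and centralizer $Z_\phi$. Let $X\subset T^*\B$ be the preimage of the Slodowy slice. It is smooth and connected of dimension $2d$, and it contains $\B_x$. The group $Z_\phi\times\C^*$ acts on $X$, where $t\in\C^*$ acts by $\phi(t)^{-1}$ composed with dilation by $t^2$.

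We use the following results of Bezrukavnikov and Mirkovi\'c. The independence of $p$ in part (2) is also recalled in \cite[\S2.3]{bl1}.

\begin{proposition}[{\cite[\S\S1.5, 5.1--5.5]{bm}}]\label{BM}
There is a $\C^*$-equivariant tilting bundle on $X$ whose endomorphism algebra is Koszul. Let $\{\Psi_i\}$ be the equivariant complexes of coherent sheaves, supported on $\B_x$, which correspond to its simple modules in degree zero.
\begin{enumerate}
\item With a suitable sign convention, $\C^*$ acts on $\Ext^k(\Psi_i,\Psi_j)$ with weight $k$. The group $Z_\phi$ permutes the isomorphism classes of the underlying non-equivariant objects.
\item For $p\gg0$, the classes $[\Psi_i]$ specialize to the classes $\FF_M$ of the simple modules in $\Mod_{e,0}$, up to a common twist by a line bundle.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{topdegree}
If $x$ is even, then each polynomial $q_{\Psi_i}$ has degree exactly $d$.
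\end{proposition}
\begin{proof}
Since $x$ is even, $\phi(-1)$ is central in $G$, and $-1\in\C^*$ acts trivially on $X$. As $\End(\Psi_i)=\C$, it acts on $\Psi_i$ by a sign $\epsilon_i$. By Proposition \ref{BM}(1),
\begin{equation}\label{parity}
\Ext^k(\Psi_i,\Psi_j)=0\quad\text{unless}\quad(-1)^k=\epsilon_i\epsilon_j.
\end{equation}

We claim that $\epsilon_i$ is constant on $Z_\phi$-orbits. The identity component of $Z_\phi$ fixes each index, and every component contains an element $z$ of finite order. The pullback $z^*\Psi_i$ is isomorphic to $\Psi_{z(i)}$ twisted by a character of $\C^*$, of weight $n_i$ say. By Proposition \ref{BM}(1), $n_i=n_j$ whenever $\Ext^*(\Psi_i,\Psi_j)\neq0$. Since $X$ is connected, the Koszul algebra has no non-trivial central idempotents, so its quiver is connected. Hence all $n_i$ are equal. They vanish because $z$ has finite order. This proves the claim.

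Fix $i$, and let $\Psi$ be the direct sum of the $\Psi_j$ over the orbit of $i$. By \eqref{parity} and the claim, $\Ext^*(\Psi,\Psi)$ is concentrated in even degrees, so
\[ \sum_k(-1)^k\dim\Ext^k(\Psi,\Psi)>0. \]
The support $\B_x$ has half the dimension of $X$. By the Riemann--Roch theorem, the left side is therefore $(-1)^d$ times the self-intersection number in $X$ of the cycle $\gamma\in H_{2d}(\B_x,\Q)$ of $\Psi$. Thus $\gamma\neq0$. Moreover $\gamma$ is $A$-invariant, so it pairs non-trivially with $H^{2d}(\B_x,\Q)^A$. By \eqref{restriction}, $\vol_\gamma\neq0$. This polynomial is the part of degree $d$ of $q_\Psi$. Finally, the bundles $\OO(\nu)$ are $G$-equivariant, so all summands of $\Psi$ have the same Hilbert polynomial. Hence $q_{\Psi_i}$ has degree $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Let $f_i\neq0$ be the part of degree $d$ of $q_{\Psi_i}$. It does not depend on $p$ and is unchanged by twisting with a line bundle. For $p\gg0$, the polynomial
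\[ f(\nu)=\prod_{\alpha>0}\langle\nu,\check\alpha\rangle\cdot\prod_if_i(\nu) \]
is non-zero modulo $p$. It therefore has at most $(\deg f)\,p^{r-1}$ zeros in $\Lambda/p\Lambda$.

Represent each block by a weight $\lambda$ in the closed fundamental alcove. Different blocks give different residues modulo $p\Lambda$, so $f(\lambda+\rho)\not\equiv0\pmod p$ for all but at most $(\deg f)\,p^{r-1}$ blocks. Such a block is regular, and its simple modules are the $T_{0\to\lambda}M$ with $M\in\Mod_{e,0}$ simple. If $M$ corresponds to $\Psi_i$, then Propositions \ref{BMR}(1) and \ref{BM}(2) give
\[ \frac{\dim T_{0\to\lambda}M}{p^{N-d}}\equiv f_i(\lambda+\rho)\not\equiv0\pmod p. \]
There are finitely many nilpotent orbits, so one constant $C$ works for all even $e$.
\end{proof}

\end{document}
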